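\documentclass[12pt]{article}
\title{A short proof of Namikawa's theorem on homogeneous symplectic varieties of complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\def\C{{\mathbf C}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\ad{{\mathrm{ad}}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $X$ be a normal complex algebraic variety with a closed non-degenerate holomorphic 2-form $\omega$ on its smooth locus $X_{reg}$. Following Beauville [Be], we call $(X,\omega)$ a {\em symplectic variety} if, for some resolution $\pi:\tilde X\to X$, the form $\pi^*\omega$ extends holomorphically to $\tilde X$.

The basic example for us is the nilpotent variety $N$ of a semisimple complex Lie algebra $\g$. It is a normal complete intersection in $\g$ by Kostant [Ko]. Like every adjoint orbit, its open orbit carries the Kostant-Kirillov form
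$$(\omega_{KK})_x([a,x],[b,x])=\kappa(x,[a,b]),$$
where $\kappa$ is the Killing form.

Namikawa [Na 1] proved that these properties characterize $N$. Suppose that a singular symplectic variety $X\subset\C^m$ is a complete intersection of homogeneous polynomials, and that $\omega$ is homogeneous for the scalar action of $\C^*$. Then $(X,\omega)$ is isomorphic to $(N,\omega_{KK})$ for some $\g$ (Main Theorem). The purpose of this article is to give a short and elementary proof.

There are two things to show: that $X$ is a nilpotent orbit closure in a semisimple Lie algebra, and that this orbit closure is $N$. In [Na 1] the first step uses the minimal model program [BCHM], Poisson deformations and the structure theorem for projective contact manifolds [KPSW]. The second step runs through the classification of simple Lie algebras. Both steps have been shortened since. Namikawa [Na 2] derived the first from Kaledin's theorem that $X$ has finitely many symplectic leaves [Ka], by means of a Levi decomposition of the automorphism group and highest weight theory. Brion and Fu [BF, Section 3] obtained the second by bounding the weights of the representation spanned by the equations of $X$. This settles the simply laced types. The types $C_n$, $F_4$, $G_2$ then need a dimension count, and $B_n$ needs a further argument from invariant theory.

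We replace each step by a computation at one smooth point $x$ of $X$. The linear functions on $X$ form a Lie algebra $\g$ under the Poisson bracket. If $a$ lies in an abelian ideal of $\g$, then $X$ contains the linear span of $x$ and $a\cdot x$. For general $x$ this span is isotropic, because $\omega$ has weight $1$ and a vector space has no non-zero holomorphic 2-form of weight $1$. Hence $a(x)=\omega_x(a\cdot x,x)=0$. Thus $a=0$, and $\g$ is semisimple. We may then regard $x$ as an element of $\g$ and let it act on an equation $f$ of $X$. Since $[x,x]=0$, the new equation $x\cdot f$ has zero differential at $x$. For a suitable minimal system of equations of a complete intersection this forces $x\cdot f=0$. So the equations are invariant, and $X=N$.

To my knowledge these two arguments are new. Their setting is not. The Lie algebra $\g$ is introduced in the final remarks of [Na 1], the observation that $a\cdot x\in X$ is made in the proof of [Na 2, Proposition 4], and the representation spanned by the equations is used in [Na 1] and [BF]. No result of these papers is assumed here. Apart from elementary algebraic geometry we use only the following classical facts.
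\vspace{0.2cm}

(A) (Riemann, Hartogs) On a normal variety, a holomorphic function defined outside a closed subvariety of codimension $\geq 2$ extends holomorphically. The same then holds for holomorphic forms on a smooth variety.

(B) (Cartan, Weyl) A finite dimensional complex Lie algebra with no non-zero abelian ideal is semisimple. Its Killing form is non-degenerate and its finite dimensional representations are completely reducible.

(C) The nilpotent variety of a semisimple Lie algebra is the common zero set of the invariant homogeneous polynomials of positive degree ([Ko]; see also [CG, Section 3.2]).
\vspace{0.2cm}

The weight of $\omega$ is determined in {\bf 1}, and the two steps are carried out in {\bf 2} and {\bf 3}. In {\bf 4} we indicate where they depart from the earlier proofs.
\vspace{0.4cm}

{\bf 1}. Let $E$ be a finite dimensional complex vector space. Throughout, $(X,\omega)$ is a singular symplectic variety, closed in $E$ and stable under scalar multiplication, and $t^*\omega=t^l\omega$ $(t\in\C^*)$ for some integer $l$. We say that $X$ is a {\em complete intersection} if its ideal $I\subset\C[E]$ is generated by $r:=\dim E-\dim X$ homogeneous polynomials. This condition is not needed until {\bf 3}.

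Replacing $E$ by a subspace, we assume that {\em $X$ spans $E$}. A complete intersection remains one under this replacement: if $I$ contains a non-zero linear form, then one of the $r$ generators is a non-zero linear form, and we restrict the other $r-1$ to its kernel. Note that every dense subset of $X$ now spans $E$.

For $x\in X_{reg}$ we regard $T_xX$ as a subspace of $E$. As $X$ is a cone, we have $x\in T_xX$ and $T_{tx}X=T_xX$ for $t\in\C^*$. The homogeneity of $\omega$ says that $\omega_{tx}(tu,tv)=t^l\omega_x(u,v)$, that is,
\begin{equation}\label{hom}
\omega_{tx}(u,v)=t^{l-2}\,\omega_x(u,v)\qquad (u,v\in T_xX).
\end{equation}
The Hamiltonian vector field of a linear function $a\in E^*$ is the holomorphic map $H_a:X_{reg}\to E$ determined by $H_a(x)\in T_xX$ and
\begin{equation}\label{ham}
\omega_x(H_a(x),v)=a(v)\qquad (v\in T_xX).
\end{equation}
Every linear function on $T_xX$ extends to $E$, so
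\begin{equation}\label{tan}
T_xX=\{H_a(x)\;;\;a\in E^*\}.
\end{equation}

Fix a resolution $\pi:\tilde X\to X$ on which $\pi^*\omega$ extends to a holomorphic form $\tilde\omega$. Fix also a dense Zariski open set $U\subset X_{reg}$ over which $\pi$ is an isomorphism. The resolution enters only through the following standard lemma.
\vspace{0.2cm}

{\bf Lemma 1}. {\em Let $S$ be a smooth irreducible variety and let $\phi:S\to X$ be a morphism whose image meets $U$. Then the form $\phi^*\omega$ on $\phi^{-1}(X_{reg})$ extends holomorphically to $S$.}
\vspace{0.2cm}

{\em Proof}. Since $\pi$ is proper and $S$ is smooth, the valuative criterion shows that the rational map $\psi:=\pi^{-1}\circ\phi$ is defined outside a closed subset of codimension $\geq 2$. By (A), $\psi^*\tilde\omega$ extends to $S$. It agrees with $\phi^*\omega$ on the dense set $\phi^{-1}(U)$, hence on $\phi^{-1}(X_{reg})$. Q.E.D.
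\vspace{0.2cm}

The next lemma is known ([Na 3, Lemma 2.2], [Na 2, Proposition 1]). We include a direct proof.
\vspace{0.2cm}

{\bf Lemma 2}. {\em We have $l=1$, and each $H_a$ is the restriction of a linear map $E\to E$.}
\vspace{0.2cm}

{\em Proof}. Take a non-zero $x\in X_{reg}$ and $v\in T_xX$ with $\omega_x(x,v)\neq0$. For the map $\phi:\C\times X_{reg}\to X$, $\phi(t,y)=ty$, formula (\ref{hom}) gives
$$(\phi^*\omega)_{(t,x)}(\partial_t,v)=\omega_{tx}(x,tv)=t^{l-1}\omega_x(x,v)\qquad(t\neq0).$$
By Lemma 1 this function has no pole at $t=0$. Hence $l\geq1$.

By (\ref{hom}) and (\ref{ham}) we have $H_a(tx)=t^{2-l}H_a(x)$. By (A), $H_a$ extends holomorphically to $X$. Near $0$ it is therefore the restriction of a convergent series $\sum_{k\geq0}p_k$, where $p_k:E\to E$ is a homogeneous polynomial map of degree $k$. For every $x\in X_{reg}$ and all small $t\ne0$ we get
$$t^{2-l}H_a(x)=\sum_{k\geq0}t^kp_k(x).$$
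So $H_a=p_{2-l}$ on $X_{reg}$ if $l\leq2$, and $H_a=0$ if $l>2$.

If $l\geq2$, all the $H_a$ are constant. By (\ref{tan}) the space $T:=T_xX$ is then independent of $x\in X_{reg}$. From $x\in T_xX$ we get $X\subset T$, and $X=T$ because the dimensions agree. This is impossible, as $X$ is singular. Hence $l=1$ and $H_a=p_1$. Q.E.D.
\vspace{0.2cm}

{\bf Lemma 3}. {\em Let $x\in U$ and let $P$ be a linear subspace of $E$ with $x\in P\subset X$. Then $\omega_x(u,v)=0$ for all $u,v\in P$.}
\vspace{0.2cm}

{\em Proof}. Apply Lemma 1 to the inclusion $P\to X$. It shows that $\omega_{tx}(u,v)$ stays bounded as $t\to0$. But $\omega_{tx}(u,v)=t^{-1}\omega_x(u,v)$ by (\ref{hom}) and Lemma 2. Q.E.D.
\vspace{0.4cm}

{\bf 2}. As $X_{reg}$ spans $E$, we may regard $E^*$ as a space of functions on $X_{reg}$. The Poisson bracket of $a,b\in E^*$ is
$$\{a,b\}=\omega(H_a,H_b)=-b\circ H_a,$$
which lies in $E^*$ by Lemma 2. The Jacobi identity holds because $\omega$ is closed. Thus $E^*$ is a Lie algebra. We denote it by $\g$ and write $[a,b]$ for $\{a,b\}$. Then $E=\g^*$, and the formula above says that $H_a(x)$ is the coadjoint action $a\cdot x:=\ad^*(a)x$ and that
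\begin{equation}\label{kk}
\omega_x(a\cdot x,b\cdot x)=[a,b](x).
\end{equation}
For $x\in X_{reg}$ the curve $t\mapsto\exp(t\,\ad^*(a))x$ is an integral curve of a vector field on $E$ which is tangent to $X_{reg}$. It therefore lies in $X$ for small $t$, and for all $t\in\C$ by the identity theorem. Since $X_{reg}$ is dense, $\exp(t\,\ad^*(a))$ preserves $X$.
\vspace{0.2cm}

{\bf Proposition 1}. {\em The Lie algebra $\g$ is semisimple.}
\vspace{0.2cm}

{\em Proof}. Let $a$ belong to an abelian ideal of $\g$, and let $x\in U$. Since $[a,[a,\g]]=0$, we have $\ad^*(a)^2=0$. Hence
$$x+t\,(a\cdot x)=\exp(t\,\ad^*(a))x\in X\qquad(t\in\C).$$
Being a closed cone, $X$ contains the linear span of $x$ and $a\cdot x$. By (\ref{ham}) and Lemma 3,
$$a(x)=\omega_x(a\cdot x,x)=0.$$
As $U$ spans $E$, we get $a=0$. Now apply (B). Q.E.D.
\vspace{0.2cm}

From now on we identify $E=\g^*$ with $\g$ by the Killing form. Then $a\cdot x=[a,x]$, and (\ref{tan}) reads $T_xX=[\g,x]$. The adjoint group $G$ is generated by exponentials, so it preserves $X$. Each $G$-orbit in $X_{reg}$ has dimension $\dim X$ and is thus open and dense in $X$. Hence $X_{reg}$ is a single orbit $O$, and $\omega=\omega_{KK}$ by (\ref{kk}).

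Let $p$ be an invariant homogeneous polynomial of degree $k>0$, and let $x\in O$. The differential $d_xp$ vanishes on $[\g,x]=T_xX$, which contains $x$. Euler's identity gives $k\,p(x)=d_xp(x)=0$. So $O\subset N$ by (C). This completes the first step, and reproves the singular case of the theorem of [Na 2]:
\vspace{0.2cm}

{\bf Theorem 1}. {\em Let $(X,\omega)$ be as in {\bf 1}, not necessarily a complete intersection. There is a linear isomorphism of $E$ with a semisimple Lie algebra $\g$ which takes $X_{reg}$ to a nilpotent orbit $O$, $X$ to $\bar O$, and $\omega$ to $\omega_{KK}$.}
\vspace{0.2cm}

We can now turn to the theorem of [Na 1].
\vspace{0.2cm}

{\bf Main Theorem} (Namikawa). {\em Suppose that a singular symplectic variety $(X,\omega)$ is a complete intersection of homogeneous polynomials in $\C^m$, and that $\omega$ is homogeneous. Then there is a semisimple complex Lie algebra $\g$, with nilpotent variety $N$, and a $\C^*$-equivariant isomorphism $(X,\omega)\cong(N,\omega_{KK})$. The isomorphism is induced by a linear isomorphism from the span of $X$ onto $\g$.}
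\vspace{0.4cm}

{\bf 3}. The second step does not involve the symplectic form.
\vspace{0.2cm}

{\bf Proposition 2}. {\em Let $\g$ be a semisimple Lie algebra with adjoint group $G$. Let $X\subset\g$ be an irreducible closed $G$-stable cone which spans $\g$. If $X$ is a complete intersection, then its ideal $I$ is generated by invariant homogeneous polynomials.}
\vspace{0.2cm}

{\em Proof}. An element $b\in\g$ acts on $\C[\g]$ by
$$(b\cdot f)(y)=-d_yf([b,y]).$$
This action preserves the grading, the ideal $I$, and the maximal ideal $\m$ of the origin. Applying (B) in each degree, we find a graded $\g$-submodule $V$ with $I=V\oplus\m I$. By the graded Nakayama lemma $V$ generates $I$. Since $I$ has $r=\mathrm{codim}\,X$ generators, $\dim V=\dim I/\m I\leq r$.

Let $x\in X_{reg}$. As $V$ generates $I$, the linear map $f\mapsto d_xf$ sends $V$ onto the annihilator of $T_xX$, which has dimension $r$. Therefore {\em this map is injective on $V$}.

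Now take $f\in V$ and act on it by the element $x\in\g$ itself. Differentiate $(x\cdot f)(y)=-d_yf([x,y])$ at $y=x$ in a direction $v\in\g$:
$$d_x(x\cdot f)(v)=-d^2_xf(v,[x,x])-d_xf([x,v]),$$
where $d_x^2f$ is the Hessian. The first term is zero because $[x,x]=0$. The second is zero because $[x,v]\in[\g,x]\subset T_xX$ and $f$ vanishes on $X$. Since $x\cdot f\in V$, the injectivity gives $x\cdot f=0$.

This holds for every $x\in X_{reg}$, and $X_{reg}$ spans $\g$. Hence $\g$ acts trivially on $V$, and so does the connected group $G$. Q.E.D.
\vspace{0.2cm}

{\em Proof of Main Theorem}. As in {\bf 1}, replace $\C^m$ by the span of $X$. By Theorem 1 we may assume that this span is a semisimple Lie algebra $\g$, that $X=\bar O\subset N$, and that $\omega=\omega_{KK}$. By Proposition 2, $X$ is defined by invariant homogeneous polynomials. They have positive degree because $0\in X$, so they vanish on $N$ by (C). Hence $N\subset X$, and $X=N$. Q.E.D.
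\vspace{0.4cm}

{\bf 4}. {\bf Remarks}

(1) The proof of [Na 2, Proposition 4] also starts from an element $a$ of an abelian ideal and the point $a\cdot x\in X$. There $a$ is chosen as a highest weight vector for a Levi subalgebra, so that the multiples of $a\cdot x$ lie in infinitely many coadjoint orbits, against Kaledin's theorem. In Proposition 1 we evaluate $\omega$ on the pair $a\cdot x$, $x$ instead. This works for every such $a$, and it needs no information on the automorphism group or on the orbits in the singular locus.
\vspace{0.2cm}

(2) Lemma 3 is the analogue for singular cones of a familiar fact in contact geometry (cf. [Ke]). A rational curve of degree $1$ for the contact line bundle is tangent to the contact distribution, because $H^0(\mathbf P^1,\Omega^1_{\mathbf P^1}(1))=0$.
\vspace{0.2cm}

(3) The module $V$ of Proposition 2 is the one considered in [Na 1] and [BF]. Brion and Fu also differentiate the equations, but at a general semisimple element, and conclude that every weight of $V$ is a weight of $\g$. At a point $x$ of the orbit $O$ one learns more. The differential identifies $V$ with the conormal space $[\g,x]^\perp$, which is the centralizer of $x$, and $x$ acts trivially on its own centralizer. This is why the types of $\g$ need not be distinguished.
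\vspace{0.3cm}

\begin{center}
{\bf References}
\end{center}

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405-468

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[BF] Brion, M., Fu, B.: Symplectic resolutions for conical symplectic varieties, Int. Math. Res. Not. (2015); arXiv:1310.8193

[CG] Chriss, N., Ginzburg, V.: Representation theory and complex geometry, Birkh\"auser, 1997

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Ke] Kebekus, S.: Lines on contact manifolds, J. Reine Angew. Math. {\bf 539} (2001), 167-177

[Ko] Kostant, B.: Lie group representations on polynomial rings, Amer. J. Math. {\bf 85} (1963), 327-404

[KPSW] Kebekus, S., Peternell, T., Sommese, A., Wi\'sniewski, J.: Projective contact manifolds, Invent. Math. {\bf 142} (2000), 1-15

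[Na 1] Namikawa, Y.: On the structure of homogeneous symplectic varieties of complete intersection, Invent. Math. {\bf 193} (2013), 159-185; arXiv:1201.5444

[Na 2] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities, Math. Ann. {\bf 370} (2018), 811-818; arXiv:1603.06105

[Na 3] Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53} (2013), 483-514

\end{document}
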